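\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\OPT}{\mathbf{OPT}}

\begin{document}
\title{Cost-Driven Data Replication in Arbitrary Networks:\\ One Prediction per Server Gives a Constant Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the online problem of creating and deleting copies of a data object so as to serve requests at minimum storage and transfer cost. The network has $n$ servers, arbitrary metric transfer costs and arbitrary storage rates. Without predictions, the competitive ratio is $\Omega(\log n)$. We show that knowing only the time of the next request at each server brings it down to a constant in every network. More generally, we give a deterministic algorithm that is $O(1)$-consistent and $O(\log n)$-robust. If the predictions are wrong at only $k$ servers, its ratio is $O(\log(k+2))$, up to an additive cost of $O(k)$ transfers. This dependence on $k$ is optimal even for randomized algorithms. The earlier guarantees with predictions, due to Zuo, Tang and Lee, require equal transfer costs and equal storage rates.
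\end{abstract}

\section{Introduction}

A service that hosts data at many sites pays both for keeping copies and for moving them. A copy kept near future requests saves transfers, but it costs money for as long as it is stored. In the cost-driven replication problem, requests for an object arrive online at the servers of a network, and the goal is to minimize the sum of the two costs. In cloud, edge and content distribution systems, storage prices vary between sites and transfer prices vary between pairs of sites.

Competitive analysis has treated these two variations separately. When all transfers cost the same, constant ratios are known. Wang \emph{et al.}~\cite{wang} obtained ratio $3$ for equal storage rates, and Zuo \emph{et al.}~\cite{ztl-rand} obtained $1+\sqrt2/2$ with randomization. For distinct rates, Zuo \emph{et al.}~\cite{ztlc} gave an algorithm with ratio at most $3$. The picture changes when transfer costs vary, even with equal storage rates. Papadimitriou \emph{et al.}~\cite{prr} introduced the problem on a line of $n$ servers. There, Charikar \emph{et al.}~\cite{chm} gave an offline $3$-approximation and a deterministic online lower bound of $\Omega(\sqrt{\log n})$, which Kantor and Kutten~\cite{kk} matched. Bar-Yehuda \emph{et al.}~\cite{bkkr} gave a constant offline approximation for grids, where the problem is NP-hard. For general networks, they obtained an online ratio logarithmic in the normalized diameter, and a matching lower bound from the online Steiner tree problem~\cite{iw}.

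Predictions offer a way around such lower bounds. Zuo, Tang and Lee~\cite{ztl}, whose paper is our starting point, introduced them to replication. In their model, each server has one bit of information about its next request: whether it will come before storage has cost as much as a transfer. For equal transfer costs and equal storage rates, their algorithm has ratio $(5+\alpha)/3$ with correct predictions and $1+1/\alpha$ with arbitrary ones, for any $\alpha\in(0,1]$. Ratio $2$ is attainable in such networks without predictions. This leaves open whether per-server predictions can help in general networks, where the cost of being online grows with the size of the system.

Results on related problems do not settle the question. Next-request times are the standard prediction for paging~\cite{lv}, but even perfect ones give no asymptotic improvement for weighted paging~\cite{jps}. The algorithms for Steiner tree in~\cite{apt,xm} start from a prediction of the entire terminal set. In our problem, the sequence is arbitrarily long and at most $n$ of its future requests are visible at a time. The value of a copy depends on what the requests near it would otherwise cost, and this depends in turn on still later requests.

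We answer the question for all networks. The results are as follows.
\begin{enumerate}
\item Given the exact time of the next request at each server, a deterministic polynomial-time algorithm is $183$-competitive for arbitrary transfer costs and storage rates (Theorem~\ref{thm:cons}). To our knowledge, no constant factor was known in this generality even offline.
\item Without predictions, a deterministic algorithm is $O(\log n)$-competitive in the same generality (Theorem~\ref{thm:rob}). The ratio does not depend on the diameter, the rates or the number of requests.
\item A combination of the two is $O(1)$-consistent and $O(\log n)$-robust. It tolerates small timing errors at all servers. If $k$ servers have larger errors, its ratio is $O(\log(k+2))$, up to an additive cost of $O(k)$ transfers (Theorem~\ref{thm:main}).
\item Every algorithm has ratio $\Omega(\log k)$, even if all inter-request times are predicted within a factor $1\pm\epsilon$ (Theorem~\ref{thm:lb}). The same construction shows that the binary predictions of~\cite{ztl} cannot beat $\Omega(\log n)$ in general networks.
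\end{enumerate}

\section{Problem Definition}

Let $V$ be a set of $n\ge2$ servers with a metric $d$ of diameter $\Delta$. Storing a copy of the object at $v$ costs $\mu(v)>0$ per time unit. A server $u$ with a copy can transfer it to $v$ at cost $d(u,v)$. Transfers take no time, and copies can be deleted for free as long as one remains.

The requests are $r_i=(v_i,t_i)$, with $0=t_0\le t_1\le\dots\le t_m$. Request $r_i$ requires a copy at $v_i$ at time $t_i$. The dummy request $r_0$ represents the single initial copy. Requests at different servers may be simultaneous. They are then revealed together and numbered by a fixed order of the servers, in which $v_0$ is first. We often refer to a request by its index.

Costs are counted up to time $t_m$, and $\OPT$ is the least cost of an offline strategy. For a subsequence $R$ containing $r_0$, we write $\OPT(R)$ for the optimum of $R$ alone. Clearly $\OPT(R)\le\OPT$.

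At time $0$, and after each of its requests, a server receives a \emph{prediction} $\hat t$ of the time of its next request. The value $\infty$ means that there is none. Define
\[
\lambda(v)=\min_{u\ne v}d(u,v),\qquad \delta=\min_{v}\frac{\lambda(v)}{\mu(v)} .
\]
Thus $\delta$ is the shortest break-even time between storage and transfer. The network of~\cite{ztl} has $\mu\equiv1$ and all distances equal to $\lambda$, so there $\delta=\lambda$. A prediction is \emph{accurate} if it is within $\delta$ of the truth, or correctly equals $\infty$. A server is \emph{unreliable} if any of its predictions is inaccurate. \emph{Consistency} is the competitive ratio under exact predictions, and \emph{robustness} is the ratio under arbitrary predictions.

\begin{Theorem}\label{thm:main}
There is a deterministic online algorithm whose cost, on any input with $k$ unreliable servers, is
\[
O\Big(\min\big\{\log(k+2)\cdot\OPT+k\Delta,\ \ \log n\cdot\OPT\big\}\Big).
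\]
The algorithm does not know $k$, and the hidden constant is absolute. In particular, the algorithm is $O(1)$-consistent and $O(\log n)$-robust.
\end{Theorem}

\section{Algorithm Design}

We design one algorithm that ignores predictions and one that assumes they are exact. Section~\ref{sec:mis} combines them.

\subsection{The Cost of Waiting}

To keep the object near $v$ for $x$ time units, it may be best to move it to a cheaper server. Let
\[
h_v(x)=\min_{w\in V}\{d(v,w)+\mu(w)x\}.
\]
This function is continuous, concave, strictly increasing and unbounded, with $h_v(0)=0$. Also $h_u(x)\le h_v(x)+d(u,v)$. For $t\le t_i$, put $\sigma_i(t)=h_{v_i}(t_i-t)$, and let $w_i(t)$ be a server attaining this minimum. Then $\sigma_i$ is strictly decreasing, and
\begin{equation}\label{eq:lip}
\sigma_i(t)\le\sigma_j(t)+d(v_i,v_j)\qquad\text{for } i\le j \text{ and } t\le t_i .
\end{equation}

We measure distances in space and time by
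\[
D\big((u,s),(v,t)\big)=\min_{w\in V}\{d(u,w)+\mu(w)|t-s|+d(w,v)\}.
\]
Any route of transfers and storage periods between two points costs at least their $D$-distance: take $w$ to be the cheapest server on the route. In particular, $D$ is a metric. We have
\begin{equation}\label{eq:D}
\max\{d(u,v),\,h_u(|t-s|)\}\le D\big((u,s),(v,t)\big)\le d(u,v)+2h_v(|t-s|),
\end{equation}
and hence $h_{v_0}(t_m)\le D(r_0,r_m)\le\OPT$.

When the waiting time is unknown, we use doubling. For each integer $l$, define $\xi_l$ by $h_v(\xi_l)=2^l$, and let $u_l$ attain the minimum in $h_v(\xi_l)$. Note that $u_l=v$ when $2^l<\lambda(v)$. The \emph{tail} of a request at $v$ is a copy that starts at the request and resides at $u_l$ while its age is in $(\xi_{l-1},\xi_l]$.

\begin{Proposition}\label{prop:tail}
At age $x$, the tail is within distance $2h_v(x)$ of $v$ and has cost at most $6h_v(x)$.
\end{Proposition}
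\begin{proof}
Stage $l$ costs at most $d(u_{l-1},v)+d(v,u_l)+\mu(u_l)\xi_l\le2^{l-1}+2^l$. So the stages up to $l$ cost at most $3\cdot2^l$. During stage $l$, we have $d(v,u_l)\le2^l<2h_v(x)$.
\end{proof}

\subsection{Replication without Predictions}

Algorithm~\ref{alg:rob} starts a tail at every request. As in ski rental, a tail is kept until it has cost about as much as serving its request did. It is also kept until some later request is close enough to replace it.

\begin{algorithm}[ht]
\caption{Replication without Predictions}\label{alg:rob}
\begin{algorithmic}[1]
\State start the tail of $r_0$ and set $x_0\gets0$
\For{each arriving request $r_q$}
\State $x_q\gets\min\{D(r_p,r_q): p<q \text{ and the tail of $r_p$ is live}\}$
\State serve $r_q$ from a tail attaining the minimum, and start the tail of $r_q$
\EndFor
\State end the tail of $r_p$ as soon as $h_{v_p}(t-t_p)\ge\max\{x_p,D(r_p,r_q)\}$ for some arrived $q>p$, where $t$ is the current time (requests at time $t$ are served first)
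\end{algorithmic}
\end{algorithm}

\subsection{Replication with Exact Predictions}

Suppose that many servers along a path are requested at nearly the same time, in bisection order. Serving each from the nearest earlier request loses a logarithmic factor. It is better to route the first long transfer through these servers and leave copies behind. To decide when this is worthwhile, we give each request a \emph{price}. A costly request will pay with its own price, unless it can collect enough from later requests nearby.

For $i\ge1$, define the \emph{radius} $\rho_i>0$ and the \emph{start time} $s_i<t_i$ by
\begin{equation}\label{eq:rho}
\rho_i=\min\Big\{\Delta,\ \min_{p<i}\max\{d(v_p,v_i),\sigma_i(t_p)\}\Big\},\qquad\sigma_i(s_i)=\rho_i .
\end{equation}
The start time may be negative. If $\rho_i<\Delta$, a request $p$ attaining the minimum is a \emph{parent} of $i$, and it satisfies $t_p\ge s_i$. By definition,
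\begin{equation}\label{eq:iso}
\text{no request $p<i$ has both $d(v_p,v_i)<\rho_i$ and $\sigma_i(t_p)<\rho_i$.}
\end{equation}
This empty region is an analogue of the triangles of~\cite{chm} and the half-balls of~\cite{bkkr}.

We use the prize-collecting Steiner tree algorithm of Goemans and Williamson~\cite{gw}, with its guarantee in the following form (see also~\cite{crw}). Given a root and penalties $\pi:V\to\mathbb R_{\ge0}$, it finds in polynomial time a tree $T$ containing the root such that
$d(T)+2\pi(V\setminus T)\le2\big(d(T')+\pi(V\setminus T')\big)$
for every tree $T'$ containing the root. Here $d(T)$ is the length of $T$. Equivalently,
\begin{equation}\label{eq:gw}
2\pi(T)-d(T)\ge2\big(\pi(T')-d(T')\big).
\end{equation}
We fix a deterministic implementation. Prize-collecting subroutines have been used in other online problems~\cite{at,apt}.

The prices $y_i$ are defined for $i=m,m-1,\dots,1$, in this order. The \emph{scales} of $i$ are $\rho_i,\rho_i/2,\rho_i/4,\dots$. For a scale $\theta$, the set of \emph{candidates} is
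\[
C_i(\theta)=\{j>i:\ d(v_i,v_j)<\theta/3\ \text{ and }\ \sigma_j(t_i)<y_j\}.
\]
Run the Goemans--Williamson algorithm with root $v_i$, where the penalty of a server is the total price of the candidates there. Let $T_i(\theta)$ be the resulting tree, and let $S_i(\theta)$ be the set of candidates whose servers lie on it. Writing $y(S)=\sum_{j\in S}y_j$, we call the scale \emph{rich} if
\begin{equation}\label{eq:rich}
2y(S_i(\theta))\ge d(T_i(\theta))+3\theta .
\end{equation}
\emph{The price $y_i$ is the largest scale of $i$ that is not rich.}

Applying \eqref{eq:iso} to a candidate $j$ gives
\begin{equation}\label{eq:cand}
\sigma_j(t_i)<y_j\le\rho_j\le d(v_i,v_j)<\theta/3\qquad\text{for } j\in C_i(\theta).
\end{equation}
In particular $v_j\ne v_i$. So sufficiently small scales have no candidates and are not rich, and $y_i$ is well defined.

Algorithm~\ref{alg:look} makes a plan for each request at its start time. At any instant, the arrivals and predictions are read first, then plans are made, and then the transfers that are due are carried out. Although the prices are defined backward from the end of the sequence, Section~\ref{sec:online} shows that they can be computed when they are needed.

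\begin{algorithm}[ht]
\caption{Replication with Exact Predictions}\label{alg:look}
\begin{algorithmic}[1]
\State keep the tail of $r_0$ forever; initially no request is marked
\For{each $i\ge1$ in order of $s_i$, at time $\max\{s_i,0\}$}
\State $\theta_i\gets$ the largest scale $\theta$ of $i$ such that $C_i(\theta)$ has no marked request
\If{$\theta_i<\rho_i$}
\State plan to serve $r_i$ from the copy reserved for a marked $j\in C_i(2\theta_i)$
\ElsIf{$\rho_i=\Delta$}
\State plan to serve $r_i$ from the tail of $r_0$
\Else
\State pick a known parent $p$
\State plan to send the object from $v_p$ to $w_i(t_p)$ at time $t_p$, store it there, and serve $r_i$ from it
\EndIf
\If{$\theta_i>y_i$}
\State plan to send the object from $v_i$ along $T_i(\theta_i)$ at time $t_i$
\For{each $j\in S_i(\theta_i)$}
\State mark $j$ and \emph{reserve} a copy for it, sent from $v_j$ to $w_j(t_i)$ and stored during $[t_i,t_j]$
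\EndFor
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Preliminaries for Analysis}

\subsection{Allocation of Online Cost}

Requests are not planned in order of arrival. However, two requests that share a candidate are.

\begin{Proposition}\label{prop:order}
If $i<q$ and $C_i(\rho_i)\cap C_q(\rho_q)\ne\emptyset$, then $s_i<s_q$.
\end{Proposition}
\begin{proof}
Let $j$ be a common candidate. By \eqref{eq:cand}, $\sigma_j(t_i)<y_j<\rho_q/3$. So \eqref{eq:lip} gives $\sigma_q(t_i)<2\rho_q/3$. Hence $s_q<t_i$, and by \eqref{eq:iso},
\[
\rho_q\le d(v_i,v_q)<(\rho_i+\rho_q)/3 .
\]
It follows that $\rho_q$ and $d(v_i,v_q)$ are both less than $\rho_i/2$. By \eqref{eq:lip}, $\sigma_i(s_q)\le\rho_q+d(v_i,v_q)<\rho_i$, which means that $s_i<s_q$.
\end{proof}

\begin{Proposition}\label{prop:alloc}
The plans of Algorithm~\ref{alg:look} serve all requests. Apart from the tail of $r_0$, they cost at most $6\sum_{i\ge1}y_i$.
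\end{Proposition}
\begin{proof}
We show by induction on $i$ that $r_i$ is served at cost at most $3\theta_i$.

Suppose that $\theta_i<\rho_i$, and let $q$ be the request that marked the chosen $j$. Then $j$ is a candidate of both $i$ and $q$, and $q$ was planned first. By Proposition~\ref{prop:order}, $q<i$. So the copy reserved during $[t_q,t_j]$ is available to $r_i$. Its distance from $v_j$ is at most $\sigma_j(t_q)<y_j$. By \eqref{eq:cand}, its distance from $v_i$ is less than $4\theta_i/3$.

Now suppose that $\theta_i=\rho_i$. If $\rho_i=\Delta$, the transfer from the tail costs at most $\theta_i$. Otherwise the route from the parent $p$ costs at most $d(v_p,v_i)+2\sigma_i(t_p)\le3\theta_i$.

If $\theta_i\le y_i$, the plan contains nothing else, and we allocate its cost, at most $3y_i$, to $i$. If $\theta_i>y_i$, the scale $\theta_i$ is rich. The copy reserved for $j$ costs $\sigma_j(t_i)<y_j$. So by \eqref{eq:rich}, the whole plan costs at most
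\[
3\theta_i+d(T_i(\theta_i))+y(S_i(\theta_i))\le3y(S_i(\theta_i)).
\]
We allocate $3y_j$ to each $j\in S_i(\theta_i)$. By the choice of $\theta_i$, no request is marked twice. Thus each $j$ receives at most $6y_j$ in total.
\end{proof}

\subsection{Online Computation of Prices}\label{sec:online}

The \emph{table} of $i$ lists, for each server $u$ with $d(u,v_i)<\rho_i$, the first request at $u$ with index at least $i$, if there is one. The recursion that defines $y_i$ never leaves this table.

\begin{Proposition}\label{prop:table}
The request $r_i$, its radius and its table determine the sets $C_i(\theta)$, the prices of their members, and $y_i$. These can be computed in polynomial time.
\end{Proposition}
\begin{proof}
We use backward induction on $i$. Consider any $j>i$ with $d(v_i,v_j)<\rho_i/3$, and put
\[
e=\min_{i\le p<j}d(v_p,v_j)<\rho_i/3 .
\]
If $j$ is not in the table, then $e=0$. Otherwise $e$ can be read from the table. Indeed, only servers within $2\rho_i/3$ of $v_i$ matter, and such a server has a request with index in $[i,j)$ exactly when its table entry precedes $j$.

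If $e\le\sigma_j(t_i)$, then $y_j\le\rho_j\le\sigma_j(t_i)$ by \eqref{eq:rho}, so $j$ is not a candidate.

Suppose that $e>\sigma_j(t_i)$. In the formula \eqref{eq:rho} for $\rho_j$, the terms with $i\le p<j$ have minimum $e$. Each term with $p<i$ exceeds $\rho_i/3$. Otherwise the triangle inequality and \eqref{eq:lip} would make both $d(v_p,v_i)$ and $\sigma_i(t_p)$ less than $2\rho_i/3$, contrary to \eqref{eq:iso}. Hence $\rho_j=e$. The servers at distance less than $e$ from $v_j$ lie within $2\rho_i/3$ of $v_i$ and have no request with index in $[i,j)$. So the table of $j$ is part of the table of $i$. By induction $y_j$ is determined, and so is the membership of $j$ in each $C_i(\theta)$.

The recursion involves at most $n$ requests, and each is priced once. Each needs $O(1+\log(\Delta/\min_v\lambda(v)))$ tree computations.
\end{proof}

\begin{Proposition}\label{prop:online}
With exact predictions, Algorithm~\ref{alg:look} can be executed online.
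\end{Proposition}
\begin{proof}
A request is \emph{known} at time $t\ge0$ if it is the first at its server, or if the preceding request there has time at most $t$. The predecessor of an entry in the table of $i$ has index less than $i$. By \eqref{eq:iso}, its time is at most $s_i$. So the whole table, including $r_i$, is known at time $\max\{s_i,0\}$.

It remains to recognize this time and to find $\rho_i$ and a parent. For a known request $i$ and $t\le t_i$, let $\rho_i^t\ge\rho_i$ be the value of \eqref{eq:rho} with $p$ restricted to the requests known at time $t$. We claim that
\[
\rho_i^t<\sigma_i(t)\ \text{ if } t<s_i,\qquad\qquad \rho_i^t=\rho_i\ge\sigma_i(t)\ \text{ if } t\ge s_i .
\]
This is clear if $\rho_i=\Delta$ or if a parent is known. Otherwise, take a parent $p$ and let $p'$ be the first request at $v_p$ after time $t$. Then $p'$ is known, $p'<p$, $d(v_{p'},v_i)\le\rho_i$ and $\sigma_i(t_{p'})<\sigma_i(t)$. Both parts of the claim follow.

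Thus $\max\{s_i,0\}$ is the first time at which $i$ is known and $\sigma_i(t)\le\rho_i^t$. At that time the algorithm has $\rho_i$, $s_i$, the table, and a parent if one is needed. By Proposition~\ref{prop:table}, it can compute the plan. No action of the plan lies in the past, since a parent has $t_p\ge\max\{s_i,0\}$.
\end{proof}

\section{Division of an Optimal Strategy}

Both analyses rely on dividing the requests into groups, each of which could be served cheaply at the time of one earlier request.

\begin{Proposition}\label{prop:groups}
Fix an optimal strategy. Each request $j\ge1$ can be assigned a leader $g(j)<j$, and each request $g$ a walk $W_g$ in $V$, such that:
\begin{enumerate}
\item[(i)] $W_g$ starts at $v_g$ and visits $v_j$ for every $j$ with $g(j)=g$;
\item[(ii)] each step of a walk follows a transfer of the strategy, in either direction, and each transfer is used at most three times over all walks;
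\item[(iii)] $\sum_{j\ge1}\sigma_j(t_{g(j)})\le\OPT$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The transfers and storage periods of the strategy contain a tree directed away from $r_0$ that reaches every request. Time never decreases along its paths. Let $P_0$ be the point $r_0$. For $j\ge1$, let $P_j$ be the part of the path to $r_j$ that begins at its last point in $P_0\cup\dots\cup P_{j-1}$. Choose $g(j)<j$ so that this point lies on $P_{g(j)}$. The paths $P_j$ share no transfer or storage.

The path $P_j$ begins no later than $t_{g(j)}$ and ends at $r_j$. By \eqref{eq:D}, it costs at least $\sigma_j(t_{g(j)})$, which gives (iii). To form $W_g$, follow the transfers of $P_g$ backward from $v_g$. At the beginning of each $P_j$ with $g(j)=g$, go along the transfers of $P_j$ to $v_j$ and return. The transfers of $P_j$ are used once in $W_j$ and twice in $W_{g(j)}$.
\end{proof}

We call $\{j:g(j)=g\}$ the \emph{group} of $g$.

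\section{Robustness Analysis}

\begin{Theorem}\label{thm:rob}
If all requests, including $r_0$, arise in a set $U$ of servers, Algorithm~\ref{alg:rob} costs $O(\log(|U|+1))\cdot\OPT$. This bound covers the entire life of every tail except that of $r_m$.
\end{Theorem}

Let $f_p=\min_{q>p}D(r_p,r_q)$, with $f_m=\infty$. By \eqref{eq:D}, a request attaining this minimum has arrived by the time $h_{v_p}(t-t_p)$ reaches $f_p$. So the tail of $r_p$ is live exactly while
\begin{equation}\label{eq:live}
h_{v_p}(t-t_p)\le\max\{x_p,f_p\}.
\end{equation}
In particular, it is live at time $t_{p+1}$, so a copy always exists. By Proposition~\ref{prop:tail} and \eqref{eq:D}, the transfer serving $r_q$ costs at most $3x_q$. The total cost is therefore at most
\begin{equation}\label{eq:robcost}
9\sum_{q}x_q+6\sum_{p<m}f_p .
\end{equation}
For $p<q$, either the tail of $r_p$ is live at time $t_q$ and $D(r_p,r_q)\ge x_q$, or it has ended and $D(r_p,r_q)>x_p$. Thus
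\begin{equation}\label{eq:sep}
D(r_p,r_q)\ge\min\{x_p,x_q\}.
\end{equation}

We bound \eqref{eq:robcost} with the random partitions of~\cite{ckr,frt}. As in Umboh's work~\cite{umboh}, they appear only in the analysis. In this section, $\theta$ ranges over all integer powers of $2$. The following lemma is proved in Appendix~\ref{app:part}.

\begin{Lemma}\label{lem:part}
There are partitions $\mathcal P_\theta$ of $V$ such that every part of $\mathcal P_\theta$ that meets $U$ has diameter at most $\theta$, and
\[
X:=\sum_\theta\theta c_\theta\le4(1+\ln|U|)\cdot\OPT .
\]
Here $c_\theta$ is the number of transfers of the optimal strategy that are cut by $\mathcal P_\theta$, that is, whose ends lie in different parts.
\end{Lemma}

Fix $\theta$. List the requests in each part of $\mathcal P_\theta$ in order, and \emph{link} consecutive ones $p<q$ if $\sigma_q(t_p)\le\theta$. Linked requests have $D(r_p,r_q)\le3\theta$. The links divide the requests into $N_\theta$ maximal \emph{runs}. Since $r_0$ starts a run and $r_m$ ends one, exactly $N_\theta-1$ other requests start a run, and exactly $N_\theta-1$ other requests end one.

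\begin{Lemma}\label{lem:runs}
$Y:=\sum_\theta\theta(N_\theta-1)\le2\,\OPT+3X$, and $\sum_{p<m}f_p\le3Y$.
\end{Lemma}
\begin{proof}
The quantity $Y$ is the sum of $\theta$ over the pairs $(q,\theta)$ such that $q\ge1$ starts a run. The pairs with $\theta<\sigma_q(t_{g(q)})$ contribute at most $2\,\OPT$, by Proposition~\ref{prop:groups}(iii).

For any other pair, the part of $v_q$ has no request with index in $[g(q),q)$, since $q$ would be linked to the last such request. So for fixed $g$ and $\theta$, these members of the group of $g$ lie in distinct parts, none of which contains $v_g$. Their number is at most the number of steps of $W_g$ cut by $\mathcal P_\theta$. By Proposition~\ref{prop:groups}(ii), these pairs contribute at most $3X$.

Finally, $p$ ends a run whenever $\theta<f_p/3$, and these values of $\theta$ sum to at least $f_p/3$.
\end{proof}

\begin{Lemma}\label{lem:x}
$\sum_qx_q\le128\,(2Y+X+4\,\OPT)$.
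\end{Lemma}
\begin{proof}
Let $E_\theta=\{q:64\theta\le x_q<128\theta\}$. By \eqref{eq:sep}, the $D$-balls of radius $31\theta$ around the requests of $E_\theta$ are disjoint. For each $q\in E_\theta$, we charge $\theta$ to something in its ball.

\medskip\noindent\textbf{Case A: $q$ starts a run.} We charge $q$ itself. These charges total at most $Y$.

\medskip
Otherwise $q$ has a linked predecessor. Let $p$ be the last request before $q$ with $d(v_p,v_q)\le4\theta$. It is no earlier than the linked predecessor, so $\sigma_q(t_p)\le\theta$ and $D(r_p,r_q)\le6\theta<x_q$. Hence the tail of $r_p$ has ended before $t_q$.

\medskip\noindent\textbf{Case B: $f_p>3\theta$.} Then $p$ ends a run, and we charge $p$. These charges total at most $Y$.

\medskip
Otherwise some $b>p$ has $D(r_p,r_b)=f_p\le3\theta$. By \eqref{eq:D} and \eqref{eq:live},
\[
h_{v_p}(t_b-t_p)\le f_p<h_{v_p}(t_q-t_p),
\]
so $b<q$. By the choice of $p$, we have $4\theta<d(v_b,v_q)\le7\theta$. In particular, $v_b$ and $v_q$ lie in different parts. Define $\tau_0<\tau_1\le t_b$ by $\sigma_q(\tau_0)=11\theta$ and $\sigma_q(\tau_1)=\theta$. Consider the paths from $r_0$ to $r_q$ and to $r_b$ in the optimal strategy.

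\medskip\noindent\textbf{Case C: one of the paths has a cut transfer at time $\tau_0$ or later.} The last such transfer on that path ends in the part of $v_q$ or of $v_b$. Its receiving end is within $D$-distance $8\theta+22\theta$ of $r_q$. We charge this transfer. These charges total at most $X$.

\medskip\noindent\textbf{Case D: neither path has such a transfer.} From time $\tau_0$ on, the paths stay in two different parts. Since both begin at $r_0$, we have $\tau_0>0$. At each time $t\in(\tau_0,\tau_1)$, the optimal strategy stores a copy within $\theta$ of $v_q$ and a copy within $\theta$ of $v_b$.

Order all its copies at time $t$ farthest-first, independently of $q$ and $\theta$: start with any copy, and repeatedly take one farthest from those already taken. Let $\ell_t(w)$ be the distance from $w$ to the earlier copies, with $\ell_t=\infty$ for the first. Every copy is within $\theta$ of one with $\ell_t>\theta$. So there is a copy with $\ell_t>\theta$ within $2\theta$ of $v_q$, and one within $2\theta$ of $v_b$. These two are distinct and at most $11\theta$ apart. The later one, $w$, satisfies
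\[
\theta<\ell_t(w)\le11\theta,\qquad d(w,v_q)\le9\theta,\qquad D\big((w,t),r_q\big)\le31\theta .
\]
At time $t$, we charge the storage cost of $w$. Since $11\theta=\sigma_q(\tau_0)\le9\theta+\mu(w)(t_q-\tau_0)$, its rate is at least $2\theta/(t_q-\tau_0)$. Concavity of $h_{v_q}$ gives $t_q-\tau_1\le(t_q-\tau_0)/11$. So the storage charged over $(\tau_0,\tau_1)$ costs more than $\theta$.

A pair $(w,t)$ satisfies $\theta<\ell_t(w)\le11\theta$ for at most four values of $\theta$. For each of them, it is charged by at most one request. Hence the charges in this case total at most $4\,\OPT$.

\medskip
Altogether, $\sum_\theta\theta|E_\theta|\le2Y+X+4\,\OPT$, and the lemma follows.
\end{proof}

Theorem~\ref{thm:rob} follows from \eqref{eq:robcost} and Lemmas~\ref{lem:part}--\ref{lem:x}.

\section{Consistency Analysis}

We now show that the total price is $O(\OPT)$. A request has a high price only if little can be collected along any short path through its server. This limits the total price along each walk $W_g$. We state the bound for subsequences, as Section~\ref{sec:mis} needs that form.

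\begin{Lemma}\label{lem:price}
Let $R$ be a subsequence containing $r_0$, and let the prices be those of the full sequence. Then $\sum_{j\in R,\,j\ge1}y_j\le\frac{59}{2}\,\OPT(R)$.
\end{Lemma}
\begin{proof}
Apply Proposition~\ref{prop:groups} to $R$. Call a request $j\ge1$ of $R$ \emph{heavy} if $y_j>\sigma_j(t_{g(j)})$. The other requests of $R$ have total price at most $\OPT(R)$.

Fix a leader $g$, and let $L_g$ be the length of $W_g$. For each heavy $j$ in its group, let $a_j\in[0,L_g]$ be a position at which the walk visits $v_j$. Since $\sigma_j(t_g)<y_j\le\rho_j$, property \eqref{eq:iso} gives
\[
a_j\ge d(v_g,v_j)\ge y_j .
\]
Repeat the following step until no heavy member of the group remains. Select a remaining heavy member $i$ of largest price. Remove $i$, together with the set $Q_i$ of the other remaining heavy members $j$ with $|a_j-a_i|<y_i/3$.

Two selected members $i,i'$ have $|a_i-a_{i'}|\ge\max\{y_i,y_{i'}\}/3$. So the intervals $(a_i-y_i/3,\,a_i]$ of the selected members are disjoint, and they lie in $[0,L_g]$. The selected prices therefore sum to at most $3L_g$.

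We claim that $Q_i\subseteq C_i(y_i)$. Let $j\in Q_i$, so that $d(v_i,v_j)<y_i/3$. If $j<i$, then $\sigma_i(t_j)\le\sigma_i(t_g)<y_i\le\rho_i$, contrary to \eqref{eq:iso}. So $j>i$. Moreover $\sigma_j(t_i)\le\sigma_j(t_g)<y_j$, which proves the claim.

A piece of $W_g$ of length at most $2y_i/3$ contains $v_i$ and all servers of $Q_i$. The scale $y_i$ is not rich, so \eqref{eq:gw} gives
\[
3y_i>2y(S_i(y_i))-d(T_i(y_i))\ge2\big(y(Q_i)-2y_i/3\big).
\]
Thus $y_i+y(Q_i)\le\frac{19}{6}y_i$, and the heavy members of the group have total price at most $\frac{19}{2}L_g$. By Proposition~\ref{prop:groups}(ii), $\sum_gL_g\le3\,\OPT(R)$. The total price is at most $(1+\frac{57}{2})\,\OPT(R)$.
\end{proof}

\begin{Theorem}\label{thm:cons}
With exact predictions, Algorithm~\ref{alg:look} is a polynomial-time online algorithm with cost at most $183\cdot\OPT$.
\end{Theorem}
\begin{proof}
Propositions~\ref{prop:table} and~\ref{prop:online} give the implementation. By Proposition~\ref{prop:alloc} and Lemma~\ref{lem:price}, the plans cost at most $177\,\OPT$. The tail of $r_0$ costs at most $6h_{v_0}(t_m)\le6\,\OPT$.
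\end{proof}

\section{Impact of Mispredictions}\label{sec:mis}

We now prove Theorem~\ref{thm:main}. The idea is to run Algorithm~\ref{alg:look} on a \emph{virtual} sequence that we generate ourselves and can therefore predict exactly. A server whose prediction turns out to be wrong is handed over to Algorithm~\ref{alg:rob}.

A server with current prediction $\hat t$ becomes \emph{exposed} if its next request arrives before $\hat t-\delta$, or has not arrived by $\hat t+\delta$. It then stays exposed. Only unreliable servers become exposed, and an inaccurate prediction exposes its server no later than the next request there.

Virtual requests occur at multiples of $\delta$. Suppose that $v$ has a virtual request at time $a$. Let $\hat t$ be its current prediction, after any real request at that instant. If $v$ is exposed or $\hat t=\infty$, it gets no more virtual requests. Otherwise its next virtual request is fixed at time
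\begin{equation}\label{eq:virtual}
a'=\max\big\{a+\delta,\ (\lfloor\hat t/\delta\rfloor-1)\delta\big\},
\end{equation}
and is never cancelled. To start the process at time $0$, each server with a real request at that time gets a virtual one, and each other server applies the rule with $a=-\delta$.

The \emph{hybrid algorithm} runs three components side by side.
\begin{enumerate}
\item Algorithm~\ref{alg:look} serves the virtual sequence, using \eqref{eq:virtual} as its exact predictions.
\item After each virtual request, its server keeps a copy for $\delta$ time units.
\item Algorithm~\ref{alg:rob} serves $r_0$ and the real requests at exposed servers, including any request that causes an exposure.
\end{enumerate}

\begin{Proposition}\label{prop:hybrid}
The hybrid algorithm serves all requests, and its cost is
$O\big(\log(k+2)\cdot\OPT+k\Delta+\lambda(v_0)\big)$.
\end{Proposition}
\begin{proof}
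Consider a real request at time $t>0$ that leaves its server unexposed. Let $a$ be the last virtual time at that server with $a\le t$, or $-\delta$ if there is none. The prediction used in \eqref{eq:virtual} for this $a$, if $a<t$, is accurate for a request at some time $t'\le t$. If $t\ge a+\delta$, then $a'\le\max\{a+\delta,t'\}\le t$, contrary to the choice of $a$. So $t<a+\delta$, and the second component serves the request.

Call a virtual request at time $a'$ \emph{justified} if its server has a real request in $(a'-\delta,a'+3\delta)$. Suppose that the prediction in \eqref{eq:virtual} is accurate for a request at time $t'>a$. Then $a'>\hat t-2\delta\ge t'-3\delta$ and $a'<t'+\delta$, so the virtual request is justified. Of the inaccurate predictions at a server, only the first can be used in \eqref{eq:virtual}. It is used only while $a<\hat t+\delta$, so it produces only times in $(\hat t-2\delta,\hat t+2\delta)$. Hence at most $4k$ virtual requests are unjustified.

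Divide time into slots $[l\delta,(l+1)\delta)$. Let $Z$ be the sum of $\mu(v)\delta$ over all pairs of a server $v$ and a slot in which $v$ has a real request. In the $\delta$ time units up to such a request, the optimal strategy either stores a copy at $v$ throughout or transfers one to $v$. The only exception is the first slot at $v_0$. Either action costs at least $\mu(v)\delta$, and each cost is counted for at most two slots. So
\[
Z\le2\,\OPT+\lambda(v_0).
\]
A slot justifies at most four virtual requests at its server. Thus the sum of $\mu(v)\delta$ over the set $R$ of justified virtual requests is at most $4Z$.

To serve $R$ offline, move every action of the optimal strategy from its time $t$ to $\max\{0,t-3\delta\}$. The server of each request in $R$ then has a copy at most $4\delta$ time units before that request, and can keep it. Hence $\OPT(R)\le\OPT+16Z$.

Every price is at most $\Delta$. By Proposition~\ref{prop:alloc} and Lemma~\ref{lem:price}, the plans of the first component cost at most $177\,\OPT(R)+24k\Delta$. Its tail costs at most $6\,\OPT$ up to time $t_m$. The second component costs at most $4Z+4k\Delta$.

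The third component serves a subsequence located at no more than $k+1$ servers. By Theorem~\ref{thm:rob}, it costs $O(\log(k+2))\cdot\OPT$, apart from its last tail. If that tail starts at server $v$, then up to time $t_m$ it costs at most $6h_v(t_m)\le6\big(d(v,v_0)+h_{v_0}(t_m)\big)\le12\,\OPT$.
\end{proof}

The last step is the standard doubling method for combining online algorithms~\cite{frr}. Appendix~\ref{app:comb} verifies it for replication.

\begin{Lemma}\label{lem:comb}
Any two deterministic online replication algorithms can be combined into one whose cost on every input is at most $12$ times the smaller of their costs.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine the hybrid algorithm with Algorithm~\ref{alg:rob} run on the whole sequence. Theorem~\ref{thm:rob} gives the bound $O(\log n)\cdot\OPT$. If $\OPT\ge\lambda(v_0)$, Proposition~\ref{prop:hybrid} gives the other bound. If $\OPT<\lambda(v_0)$, all requests arise at $v_0$, and Theorem~\ref{thm:rob} with $|U|=1$ gives cost $O(\OPT)$.
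\end{proof}

\section{Lower Bound}

We show that the logarithms in Theorem~\ref{thm:main} are necessary, and that its additive tolerance cannot be replaced by a relative one. The proof repeats the diamond construction of Imase and Waxman~\cite{iw} on fresh servers, so that approximate times reveal nothing.

\begin{Theorem}\label{thm:lb}
Let $\epsilon\in(0,1)$ and $2\le k<n$. There is a network of $n$ servers on which every randomized online algorithm has competitive ratio $\Omega(\log k)$, whatever additive constant is allowed. This holds on inputs with at most $k$ unreliable servers in which every inter-request time is within a factor $1\pm\epsilon$ of its predicted value.
\end{Theorem}
\begin{proof}
Let $\ell=\lfloor\log_8k\rfloor$. We may assume that $\ell\ge2$. Let $G_0$ be a single edge $ab$. Obtain $G_j$ from $G_{j-1}$ by replacing every edge with two parallel paths of two edges each, called its \emph{sides}. The graph $G_\ell$ has $4^\ell$ edges, each of unit length, and at most $4^\ell$ vertices. An edge of $G_j$ becomes a \emph{$j$-block} of $G_\ell$. This block meets the rest of the graph only at its two ends, which are $2^{\ell-j}$ apart.

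A \emph{round} first requests $b$, and the $0$-block is active. In step $j=1,\dots,\ell$, each active $(j-1)$-block chooses a side uniformly and independently. The midpoint of that side is requested, and its two $j$-blocks become active. All requested vertices lie on one path of length $2^\ell$ from $a$.

Suppose that an online algorithm buys edges to connect the requested vertices to $a$. After step $j$, each of the $2^{j-1}$ new midpoints needs a path across one of its two active blocks. So at least $2^{\ell-1}$ bought edges lie in active $j$-blocks. If $j<\ell$, each of them lies on a side discarded in step $j+1$ with probability $1/2$. No edge is discarded twice, so the expected number of bought edges is at least $(\ell-1)2^{\ell-2}$.

Place $2^\ell$ servers of rate $1$ at every vertex, at most $k$ in total. Place a \emph{depot}, which holds the initial copy, at $a$. Pad the network to size $n$ with servers of rate $1$ at $a$. The depot and the padding servers receive no requests after time $0$, and this is predicted correctly. The distance between distinct servers is their graph distance plus a small $\gamma>0$.

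A \emph{cycle} consists of $2^\ell$ independent rounds, where the $i$-th round uses the $i$-th server at each requested vertex. Each round is very short and is preceded by a pause of length $\ell2^\ell$. At the end of the cycle, all the remaining servers, other than the depot and the padding, are requested together. Choose $P$ so that a cycle lasts at most $\epsilon P$, and start cycles at times $P,2P,3P,\dots$. Every inter-request time, including the wait for a server's first request, lies in $[(1-\epsilon)P,(1+\epsilon)P]$. We always predict a wait of $P$, except that we predict $\infty$ after a server's last request. These predictions reveal nothing about the random choices.

If some server other than the depot holds a copy at every moment of a pause, the algorithm pays at least $\ell2^\ell$. Otherwise only the depot has a copy at some moment of the pause. The transfers from then on, mapped to shortest paths, connect the requests of the round to $a$ online. So the expected online cost of a cycle is at least $(\ell-1)4^\ell/4$.

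Offline, keep a copy at the depot, send the object along the right path at the start of each round, and use a spanning tree at the end of the cycle. If $\gamma$, the length of a round and the rate of the depot are small enough, a cycle costs at most $3\cdot4^\ell$. Over many cycles, this forces a ratio of at least $(\ell-1)/12$. The bound holds in expectation for every deterministic algorithm, and hence for every randomized one.
\end{proof}

For large $P$, every inter-request time at a server $v$ in this construction exceeds $\Delta/\mu(v)$. A correct binary prediction that compares it with the break-even time of any transfer, as in~\cite{ztl}, then always gives the same answer. Taking $k=n-1$, such predictions have consistency $\Omega(\log n)$ in general networks.

\section{Concluding Remarks}

For arbitrary transfer costs and storage rates, the optimal competitive ratio of replication is $\Theta(\log n)$ without predictions and $\Theta(1)$ with one next-request time per server. With $k$ unreliable servers, it is $\Theta(\log(k+2))$ up to an additive constant. Knowing the entire future is thus worth only a constant factor more than knowing the next request at each server.

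We have not optimized the constants, and on uniform networks the algorithm of~\cite{ztl} has much better ones. Three questions remain open: the best constant in Theorem~\ref{thm:cons}, whether the term $k\Delta$ in Theorem~\ref{thm:main} can be removed, and how the optimal ratio depends on the size of timing errors larger than $\delta$.

\begin{thebibliography}{99}
\small
\bibitem{apt} Y. Azar, D. Panigrahi and N. Touitou. Online graph algorithms with predictions. \emph{SODA}, 2022.
\bibitem{at} Y. Azar and N. Touitou. Beyond tree embeddings -- a deterministic framework for network design with deadlines or delay. \emph{FOCS}, 2020.
\bibitem{bkkr} R. Bar-Yehuda, E. Kantor, S. Kutten and D. Rawitz. Growing half-balls: Minimizing storage and communication costs in CDNs. \emph{ICALP}, 2012.
\bibitem{ckr} G. C\u{a}linescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SODA}, 2001.
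\bibitem{chm} M. Charikar, D. Halperin and R. Motwani. The dynamic servers problem. \emph{SODA}, 1998.
\bibitem{crw} F. A. Chudak, T. Roughgarden and D. P. Williamson. Approximate $k$-MSTs and $k$-Steiner trees via the primal-dual method and Lagrangean relaxation. \emph{Mathematical Programming}, 100, 2004.
\bibitem{frt} J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{Journal of Computer and System Sciences}, 69, 2004.
\bibitem{frr} A. Fiat, Y. Rabani and Y. Ravid. Competitive $k$-server algorithms. \emph{Journal of Computer and System Sciences}, 48, 1994.
\bibitem{gw} M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM Journal on Computing}, 24(2):296--317, 1995.
\bibitem{iw} M. Imase and B. M. Waxman. Dynamic Steiner tree problem. \emph{SIAM Journal on Discrete Mathematics}, 4, 1991.
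\bibitem{jps} Z. Jiang, D. Panigrahi and K. Sun. Online algorithms for weighted paging with predictions. \emph{ICALP}, 2020.
\bibitem{kk} E. Kantor and S. Kutten. Optimal competitiveness for symmetric rectilinear Steiner arborescence and related problems. arXiv:1307.3080, 2013.
\bibitem{lv} T. Lykouris and S. Vassilvitskii. Competitive caching with machine learned advice. \emph{Journal of the ACM}, 68, 2021.
\bibitem{prr} C. H. Papadimitriou, S. Ramanathan and P. V. Rangan. Optimal information delivery. \emph{ISAAC}, 1995.
\bibitem{umboh} S. Umboh. Online network design algorithms via hierarchical decompositions. \emph{SODA}, 2015.
\bibitem{wang} Y. Wang, S. He, X. Fan, C. Xu and X.-H. Sun. On cost-driven collaborative data caching: A new model approach. \emph{IEEE Transactions on Parallel and Distributed Systems}, 30, 2019.
\bibitem{xm} C. Xu and B. Moseley. Learning-augmented algorithms for online Steiner tree. \emph{AAAI}, 2022.
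\bibitem{ztl} T. Zuo, X. Tang and B. S. Lee. Cost-driven data replication with predictions. arXiv:2404.16489, 2024.
\bibitem{ztl-rand} T. Zuo, X. Tang and B. S. Lee. A randomized caching algorithm for distributed data access. \emph{INFOCOM}, 2024.
\bibitem{ztlc} T. Zuo, X. Tang, B. S. Lee and J. Cai. On competitiveness of dynamic replication for distributed data access. arXiv:2510.24098, 2025.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:part}}\label{app:part}
\begin{proof}
Order $U$ uniformly at random, and independently choose each $R_\theta$ uniformly from $[\theta/4,\theta/2]$. Assign every server to the first member of $U$ within distance $R_\theta$ of it. The unassigned servers form one further part, which does not meet $U$. All other parts have diameter at most $\theta$.

Fix servers $u$ and $v$. List $U$ as $z_1,z_2,\dots$ in order of distance from $\{u,v\}$. Let $I_l$ be the interval between $d(z_l,u)$ and $d(z_l,v)$, so that $|I_l|\le d(u,v)$. If $u$ and $v$ are separated, let $z_l$ be the first member in the random order that is within $R_\theta$ of $\{u,v\}$. Then $R_\theta\in I_l$, and $z_l$ precedes $z_1,\dots,z_{l-1}$. Therefore
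\[
\sum_\theta\theta\Pr[\mathcal P_\theta\text{ separates }u,v]\le\sum_{l=1}^{|U|}\frac1l\sum_\theta4\,\big|I_l\cap[\theta/4,\theta/2]\big|\le4(1+\ln|U|)\,d(u,v).
\]
Summing over the transfers of the optimal strategy bounds the expectation of $X$. Some outcome is no larger than the expectation.
\end{proof}

\section{Proof of Lemma~\ref{lem:comb}}\label{app:comb}
\begin{proof}
Simulate both algorithms, numbered $0$ and $1$. Let $\beta_l=2^{l-2}\min_v\lambda(v)$ for $l\ge0$. In stage $l$, follow algorithm $l\bmod2$ while its total cost, including the actions of the current instant, is less than $\beta_l$. When this fails, and before taking those actions, advance to the next stage in which it holds.

To enter stage $l$, send the object from any current copy to $v_0$. This costs at most $\beta_{l-1}$, since the algorithm followed so far brought that copy from $v_0$ within its budget. Then repeat all past transfers of the new algorithm, and delete the copies that it does not hold. These transfers and the actions followed during the stage together cost at most $\beta_l$. If the last stage is $l$, the total cost is therefore at most $3\beta_l$.

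If $l\ge2$, both algorithms have reached cost $\beta_{l-2}=\beta_l/4$, which gives the factor $12$. If $l\le1$, no transfer has been made. The cost is then $\mu(v_0)t_m$, which is less than the cost of any transfer and so is optimal.
\end{proof}

\end{document}
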